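\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Non-uniqueness and unbounded multiplicity of positive normalized solutions for nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the masses $\int u_1^2=a_1$, $\int u_2^2=a_2$ determine a positive solution of the system
\[
-\Delta u_i+\lambda_iu_i=\mu_iu_i^{p_i-1}+r_i\beta u_i^{r_i-1}u_j^{r_j}\quad\text{in }\R^N,\qquad \{i,j\}=\{1,2\},
\]
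where $\mu_i,\beta>0$ and the $\lambda_i$ are unknown. They do not, even among ground states. For $N\ge2$ and every choice of $L^2$-subcritical exponents with $r_1,r_2>1$ there are coefficients and masses for which the energy has two different global minimizers. For $N\ge3$, in an explicit range of exponents, two ground states occur for given $\mu_1,\mu_2$ and every large $\beta$. This includes the $L^2$-supercritical cubic system in $\R^3$. Finally, for a dense set of exponents in an explicit open range, which meets the subcritical, the mixed and the supercritical regime, the number of positive solutions with the same masses is unbounded as $\beta\to\infty$.
\end{abstract}

\section{Introduction}

Standing waves of two nonlinear Schr\"odinger equations with attractive power interactions solve the elliptic system
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\Delta u_1+\lambda_1u_1&=\mu_1|u_1|^{p_1-2}u_1+r_1\beta|u_1|^{r_1-2}u_1|u_2|^{r_2},\\
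-\Delta u_2+\lambda_2u_2&=\mu_2|u_2|^{p_2-2}u_2+r_2\beta|u_1|^{r_1}|u_2|^{r_2-2}u_2,
\end{aligned}\right.\qquad u_1,u_2\in H^1(\R^N).
\end{equation}
In models for mixtures of ultracold gases the number of particles of each species is conserved. One therefore prescribes
\begin{equation}\label{mass}
\int_{\R^N}u_1^2=a_1,\qquad \int_{\R^N}u_2^2=a_2,
\end{equation}
and counts $\lambda_1,\lambda_2$ among the unknowns. These normalized solutions are the critical points of
\[
J(u_1,u_2)=\sum_{i=1}^2\int_{\R^N}\Big(\frac12|\nabla u_i|^2-\frac{\mu_i}{p_i}|u_i|^{p_i}\Big)-\beta\int_{\R^N}|u_1|^{r_1}|u_2|^{r_2}
\]
under the constraint \eqref{mass}. A \emph{ground state} is a solution of \eqref{sys}, \eqref{mass} with the least value of $J$ among all such solutions.

For one equation with one power $p\ne2+\frac4N$, Kwong's theorem \cite{Kw} and scaling show that each mass carries exactly one positive solution, up to translations. For uniqueness with more general nonlinearities see \cite{HS,SZ}. Two ground states with the same mass have been found when there is an underlying geometry, namely on metric graphs \cite{DST} and on polygons \cite{DSTe}.

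For \eqref{sys}, \eqref{mass} the work so far has concentrated on existence. Bartsch and Jeanjean \cite{BJ} obtained positive solutions in three regimes: all exponents below $2+\frac4N$, all above, and a mixed one. In the first regime Gou and Jeanjean \cite{GJ} proved that minimizing sequences are compact up to translations, in every dimension. In the second, the cubic system in $\R^3$ was studied in \cite{BJS,BZZ}, and ground states for general exponents were found in \cite{JZZ}. Two positive solutions are known to arise when terms of different growth types compete \cite{GJ2,GHSZ}. Multiple solutions for large coupling, not necessarily positive, are obtained in \cite{MS}. The known uniqueness theorems point the other way. With fixed equal frequencies, the positive solution of the cubic system is unique for $\beta$ outside the interval between the self-interaction constants (in the usual normalization) \cite{WY,CLWY}. For the quadratic system without self-interaction it is unique for all frequencies \cite{CW}.

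The goal of this paper is to decide whether the solutions found in \cite{BJ,BJS} are determined by their masses. We show that in general they are not, although the system is autonomous and cooperative and all its terms may have the same growth type. Ground states need not be unique, and there is no bound on the number of positive solutions.

The reason is that a component of small mass can be bound in more than one way. If $r_2<2$, it can form a cloud proportional to $u_1^{q/2}$, where
\begin{equation}\label{q}
q=\frac{2r_1}{2-r_2}.
\end{equation}
It can also contract to a narrow core. The passage from one state to the other is discontinuous, like the self-trapping transition of a polaron \cite{EH}. In the cloud state $u_1$ approximately solves
\begin{equation}\label{eff}
-\Delta u+\lambda u=\mu_1u^{p_1-1}+c\,u^{q-1},
\end{equation}
and $q$ can exceed the Sobolev exponent even if all exponents in \eqref{sys} are $L^2$-subcritical. This lets us use the oscillation of regular solutions around a singular one, discovered by Joseph and Lundgren \cite{JL} and developed for sums of powers in \cite{BFP,DF}. For $q$ slightly below the Sobolev exponent, three positive solutions of \eqref{eff} in $\R^3$ were constructed in \cite{DPG}. To our knowledge the results below are new.

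Section~\ref{sec:res} states the theorems and Section~\ref{sec:pre} collects known facts. The proofs occupy Sections~\ref{sec:sub}, \ref{sec:sup} and \ref{sec:many}, which are independent of each other.

\section{Statement of Results}\label{sec:res}

We always assume $N\ge2$, $r_1,r_2>1$ and $2<p_1,p_2,d<2^*$, where
\[
d=r_1+r_2,\qquad 2^*=\frac{2N}{(N-2)^+}.
\]
We write $\gamma_s=N(s-2)/4$. The first result concerns the regime in which ground states are global minimizers.

\begin{thm}\label{th:1}
Let $p_1,p_2,d<2+\frac4N$. Then there exist $\mu_1,\mu_2,\beta,a_1,a_2>0$ such that \eqref{sys}, \eqref{mass} has two different positive radial ground states.
\end{thm}

So no choice of exponents in this regime guarantees uniqueness. The set of minimizers in the stability theorem of \cite{GJ} is in general disconnected, even modulo translations and phases. The proof produces a path of parameters with a cloud state at one end and a core state at the other, and shows that no minimizer is ever in between. Here the core is held together by a large $\mu_2$. In dimension $N\ge3$ the coupling can do this by itself, under the hypothesis
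\begin{itemize}
\item[(H)] $N\ge3$, \ $r_2\le2$ \ and \ $\dfrac{r_1}{2^*}+\dfrac{r_2}{2}>1$.
\end{itemize}
For $r_2<2$ the last condition means $q>2^*$. In the much studied model $p_1=p_2=2r_1=2r_2=p$ of \cite{MMP}, (H) reads $\frac{2N}{N-1}<p\le4$.

\begin{thm}\label{th:2}
Assume (H), $r_2<2$ and $p_1,p_2,d<2+\frac4N$. Let $\mu_1,\mu_2,a_1>0$ be given. Then for every large $\beta$ there exists $a_2>0$ such that \eqref{sys}, \eqref{mass} has two different positive radial ground states.
\end{thm}

Next we turn to the regime in which $J$ is unbounded from below.

\begin{thm}\label{th:3}
Assume (H), $N\le4$ and $p_1,p_2,d>2+\frac4N$. Let $\mu_1,\mu_2,a_1>0$ be given and put $b=\beta a_2^{d/2-\gamma_d}$.
\begin{itemize}
\item[a)] For every large $\beta$ there exists $a_2>0$ such that \eqref{sys}, \eqref{mass} has two different positive radial ground states. As $\beta\to\infty$, the corresponding $b$ tends to some $b_*>0$.
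\item[b)] Let $0<b_0<b_1$. If $\beta$ is large and $b\in[b_0,b_1]$, then \eqref{sys}, \eqref{mass} has at least three positive radial solutions.
\end{itemize}
\end{thm}

For one of these ground states the coupling energy tends to $0$, and for the other $u_1\to0$ in $L^{p_1}$. In particular we obtain the following for the system of \cite{BJS,BZZ}.

\begin{cor}\label{cor:cubic}
Let $N=3$, $p_1=p_2=4$, $r_1=r_2=2$ and $\mu_1,\mu_2>0$. For every large $\beta$ there are two ground states at a mass ratio $a_2/a_1=(\kappa_0+o(1))\mu_1^2\beta^{-2}$, where $\kappa_0>0$ is an absolute constant. For any $C>1$ and large $\beta$ there are at least three positive solutions whenever $C^{-1}\le\beta^2a_2/a_1\le C$.
\end{cor}

Our last theorem shows that there can be arbitrarily many positive solutions. It does not require the exponents to lie on a particular side of $2+\frac4N$.

\begin{thm}\label{th:4}
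Assume (H), $r_2<2$, $N\le10$ and $p_1\le2+\frac2{N-2}$. Let $\mu_1,\mu_2>0$ and $n\in\mathbb N$.
\begin{itemize}
\item[a)] Let $p_1\ne2+\frac4N$. There is a number $\bar r=\bar r(N,p_1,q)$ such that the following holds if $r_1\ne\bar r$. For every $a_1>0$ there are $\beta_n>0$ and a nonempty open interval $I_n\subset(0,\infty)$ such that \eqref{sys}, \eqref{mass} has at least $n$ positive radial solutions whenever $\beta\ge\beta_n$ and $\beta a_2^{r_2/2}\in I_n$.
\item[b)] For every $\lambda_1>0$ and every large $\beta$ there exists $\lambda_2>0$ such that \eqref{sys}, with these frequencies and without \eqref{mass}, has at least $n$ positive radial solutions.
\end{itemize}
\end{thm}

Thus a) excludes at most one point on each of the segments $q=\text{const}$ in the $(r_1,r_2)$-plane. For $N=3$ the hypotheses are $r_2<2$, $r_1+3r_2>6$ and $p_1\le4$, and they meet all three regimes of \cite{BJ}. Part b) has no exception and applies, for instance, to the model of \cite{MMP} in $\R^3$ for all $3<p<4$. In the proof we construct a singular solution of \eqref{eff} and show that the regular solutions spiral around it. The main point is that the spiral crosses the mass constraint transversally. Schauder's theorem then transfers any finite number of crossings to the system.

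\begin{cor}\label{cor:scale}
If in addition $p_1=p_2\ne d$, then the numbers of ground states and of positive solutions asserted in Theorems~\ref{th:2}, \ref{th:3} and \ref{th:4}~a) occur for \emph{all} $\mu_1,\mu_2,\beta>0$, for suitable masses.
\end{cor}

\begin{remark}
We do not know whether the exception in Theorem~\ref{th:4}~a) really occurs, and we cannot rule it out for a specific triple $(p_1,r_1,r_2)$. In all our examples $a_2/a_1$ is small. Uniqueness for the model of \cite{MMP} with $\mu_1=\mu_2$ is not decided here when $N=2$ or $p\le\frac{2N}{N-1}$.
\end{remark}

\section{Preliminary results}\label{sec:pre}

We write $|\cdot|_s$ and $\|\cdot\|$ for the norms of $L^s$ and $H^1$. We set $S(a)=\{u\in H^1(\R^N):|u|_2^2=a\}$ and $\cS=S(a_1)\times S(a_2)$, and $\cS_{rad}$ is the set of radial pairs in $\cS$. The dilation $t*u=t^{N/2}u(t\,\cdot)$, $t>0$, acts on pairs componentwise. The Gagliardo--Nirenberg inequality reads
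\begin{equation}\label{GN}
|u|_s^s\le C|\nabla u|_2^{2\gamma_s}|u|_2^{s-2\gamma_s},\qquad 2<s<2^*.
\end{equation}
Let $I_i(u)=\frac12|\nabla u|_2^2-\frac{\mu_i}{p_i}|u|_{p_i}^{p_i}$. If $p_i\ne2+\frac4N$, then $I_i|_{S(a_i)}$ has exactly one positive radial critical point, and we call its energy $m_i$. For $i=1$ we denote it by $U$. It is an optimizer in \eqref{GN}. If $p_2>2+\frac4N$, then $m_2\to\infty$ as $a_2\to0$ by scaling. The next lemma combines the compactness of minimizing sequences \cite{CL} with the coercivity of the constrained Hessian \cite{We,Kw}.

\begin{lem}\label{lem:coer}
Let $p_1<2+\frac4N$. Then $m_1=\min_{S(a_1)}I_1$. If $0\le u\in S(a_1)$ and $I_1(u)-m_1$ is small, then $\|u-U\|^2\le C(I_1(u)-m_1)$ after a translation of $u$. Conversely, $I_1(u)-m_1\le C\|u-U\|^2$ for $u\in S(a_1)$ near $U$.
\end{lem}

\begin{lem}[\cite{GJ}]\label{lem:GJ}
If $p_1,p_2,d<2+\frac4N$, then $J$ is coercive on $\cS$ and its minimizing sequences are precompact in $H^1\times H^1$ up to translations.
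\end{lem}

\begin{lem}[{\cite[Lemmas 3.2, 3.4]{BJ}}]\label{lem:BJ}
Let $2\le N\le4$. A bounded Palais--Smale sequence of $J|_{\cS_{rad}}$ whose negative parts tend to $0$ has a subsequence converging weakly to a nonnegative solution of \eqref{sys}. Each component with a nonzero limit converges strongly.
\end{lem}

\begin{lem}\label{lem:mixed}
Assume (H). Then $\sigma:=2\gamma_d-r_1\in(0,r_2)$ and
\[
\int|\phi|^{r_1}|\psi|^{r_2}\le C|\nabla\phi|_2^{r_1}|\nabla\psi|_2^{\sigma}|\psi|_2^{r_2-\sigma}.
\]
\end{lem}

\begin{proof}
Define $s$ by $r_1/2^*+r_2/s=1$. Then $2<s<2^*$ by (H) and $d<2^*$, and $2\gamma_sr_2/s=\sigma$. Apply H\"older's inequality, Sobolev's inequality to $\phi$, and \eqref{GN} to $\psi$.
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:sub}

In Theorem~\ref{th:1} we have $d<4$, so we may assume $r_2<2$ there as well. We fix $\mu_1,a_1$ and prove both theorems together. Let $\ell>0$ be small, let $k>0$ be a parameter, and write
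\[
a_2=\eta\ell^2,\qquad \beta a_2^{r_2/2}=b\eta,\qquad \frac{\mu_2}{p_2}a_2^{p_2/2}=\nu\eta\ell^{2\gamma_{p_2}}.
\]

\noindent\emph{Case I (Theorem~\ref{th:1}).} We take $\eta=\ell^4$, $b=1$ and $\nu=k$. This determines $\beta$ and $\mu_2$. We put $p=p_2$.

\smallskip
\noindent\emph{Case II (Theorem~\ref{th:2}).} Here $\mu_2$ is given. We take $\eta=\ell^{2\sigma/r_1}$ and $b=k$, and put $p=d$. Then $\nu=\frac{\mu_2}{p_2}\ell^{2-2\gamma_{p_2}}a_2^{p_2/2-1}\to0$ as $\ell\to0$. Moreover
\begin{equation}\label{betaell}
\beta=k\ell^{-\rho},\qquad \rho=r_2-\sigma(2-r_2)/r_1>0,
\end{equation}
because $\sigma<r_2$ and $2-r_2<r_1$.

\smallskip
In both cases $\gamma:=\gamma_p<1$. Below, $o(1)$ refers to $\ell\to0$ and is uniform for $k$ in compact subsets of $(0,\infty)$. For $(u,w)\in S(a_1)\times S(1)$ set $\tau=\ell^2|\nabla w|_2^2$ and
\[
F(u,w):=\frac{J(u,\sqrt{a_2}\,w)-m_1}{\eta}
=\frac{I_1(u)-m_1}{\eta}+\frac\tau2-\nu\ell^{2\gamma_{p_2}}|w|_{p_2}^{p_2}-b\int|u|^{r_1}|w|^{r_2}.
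\]
We shall distinguish ground states by the quantity
\[
X=\frac{I_1(u)-m_1}{\eta}+\tau\ge0.
\]
By H\"older's inequality,
\begin{equation}\label{cloud}
\int U^{r_1}|\psi|^{r_2}\le A|\psi|_2^{r_2},\qquad A:=|U|_q^{r_1},
\end{equation}
with equality for $\psi=W:=(U/|U|_q)^{q/2}\in S(1)$. For $|\phi|_2^2\le4a_1$ we also have
\begin{equation}\label{mix}
\int|\phi|^{r_1}|\psi|^{r_2}\le C|\nabla\phi|_2^{\alpha_1}|\nabla\psi|_2^{\alpha_2}|\psi|_2^{r_2-\alpha_2},\qquad \alpha_1+\alpha_2=2\gamma_d.
\end{equation}
In Case I we take $\alpha_i=2\gamma_dr_i/d$, using H\"older's inequality and \eqref{GN}. In Case II we take $(\alpha_1,\alpha_2)=(r_1,\sigma)$, using Lemma~\ref{lem:mixed}. The number $\omega:=\eta^{\alpha_1/2}\ell^{-\alpha_2}$ is $o(1)$ in Case I, since $2r_1>r_2$. It equals $1$ in Case II.

\begin{lem}\label{lem:lower}
There is $C_0>0$, independent of $k$, with the following property. If $u,w\ge0$ and $F(u,w)\le0$, then for some $s\in[0,1]$
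\begin{equation}\label{lower}
F(u,w)+bA\ge\frac X2+\frac{r_2}{2}bAs-C_0kX^\gamma s^{p/2-\gamma}-o(1).
\end{equation}
\end{lem}

\begin{proof}
We first show that $X$ is bounded. Let $Y=|\nabla u|_2^2+\eta\tau$. By \eqref{GN} and \eqref{mix},
\[
\eta\nu\ell^{2\gamma_{p_2}}|w|_{p_2}^{p_2}+\eta b\int u^{r_1}w^{r_2}\le C\eta^{1-\gamma_{p_2}}Y^{\gamma_{p_2}}+C\omega\eta^{1-\gamma_d}Y^{\gamma_d}.
\]
Since $J(u,\sqrt{a_2}\,w)\le m_1$ and $\gamma_{p_1},\gamma_{p_2},\gamma_d<1$, it follows that $Y$ is bounded, and then that $I_1(u)\le m_1+o(1)$. By Lemma~\ref{lem:coer} we may translate $(u,w)$ so that $u=U+\phi$ with $\|\phi\|^2\le C\eta X$. Now \eqref{mix} gives
\begin{equation}\label{bubble}
\int|\phi|^{r_1}|\psi|^{r_2}\le C\omega X^{\gamma_d}|\psi|_2^{r_2-\alpha_2}\qquad\text{if }|\nabla\psi|_2\le|\nabla w|_2.
\end{equation}
Using this and \eqref{cloud} with $\psi=w$, we get $X\le C(1+X^{\gamma_{p_2}}+X^{\gamma_d})$ from $F\le0$. So $X$ is bounded.

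Let $H=\log(1/\ell)$, $w_\flat=\min\{w,H\}$, $w_\sharp=w-w_\flat$ and $s=|w_\sharp|_2^2$. Then $|w_\flat|_2^2\le1-s$, and $\Omega=\{w>H\}$ has measure at most $H^{-2}$. By \eqref{GN},
\begin{equation}\label{self}
\ell^{2\gamma_{p_2}}|w|_{p_2}^{p_2}\le C\ell^{2\gamma_{p_2}}\big(H^{p_2-2}+|w_\sharp|_{p_2}^{p_2}\big)\le CX^{\gamma_{p_2}}s^{p_2/2-\gamma_{p_2}}+o(1).
\end{equation}
Next, $\int|\phi|^{r_1}w_\flat^{r_2}\le|\phi|_d^{r_1}|w_\flat|_d^{r_2}\le C\eta^{r_1/2}H^{r_2}=o(1)$. So Minkowski's inequality and \eqref{cloud} yield
\[
\int_{\R^N\setminus\Omega}u^{r_1}w^{r_2}\le\int u^{r_1}w_\flat^{r_2}\le A(1-s)^{r_2/2}+o(1)\le A-\frac{r_2}2As+o(1).
\]
Finally $\int_\Omega U^{r_1}w^{r_2}\le C|\Omega|^{1-r_2/2}=o(1)$, so \eqref{bubble} gives
\begin{equation}\label{core}
\int_\Omega u^{r_1}w^{r_2}\le C\int|\phi|^{r_1}w_\sharp^{r_2}+o(1)\le C\omega X^{\gamma_d}s^{(r_2-\alpha_2)/2}+o(1).
\end{equation}
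In Case I the right side of \eqref{core} is $o(1)$, and \eqref{self} enters $F$ with the factor $k$. In Case II \eqref{self} enters with the factor $\nu=o(1)$, while \eqref{core} enters with the factor $k$, and $(r_2-\alpha_2)/2=d/2-\gamma_d$. In both cases \eqref{lower} follows.
\end{proof}

\begin{lem}\label{lem:upper}
There is $c_1>0$, independent of $k$, such that
\[
\inf F\le\min\{-bA,\,-c_1k^{1/(1-\gamma)}\}+o(1).
\]
\end{lem}

\begin{proof}
Clearly $F(U,W)\le-bA+o(1)$. Now fix $0\le\chi\in S(1)$ and let $w=(t/\ell)*\chi$, so that $\tau=t^2|\nabla\chi|_2^2$. In Case I take $u=U$, and note that $\ell^{2\gamma}|w|_p^p=t^{2\gamma}|\chi|_p^p$. In Case II take $u=c_\ell(U+\sqrt{a_2}\,w)\in S(a_1)$. Then $|c_\ell-1|\le C\sqrt{a_2}$, hence $\|u-U\|^2\le\eta(Ct^2+o(1))$. Also
\[
\int u^{r_1}w^{r_2}\ge c_\ell^{r_1}a_2^{r_1/2}(t/\ell)^{2\gamma}|\chi|_p^p=c_\ell^{r_1}t^{2\gamma}|\chi|_p^p.
\]
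In both cases, using Lemma~\ref{lem:coer} in the second, $F(u,w)\le Ct^2-kt^{2\gamma}|\chi|_p^p+o(1)$. It remains to minimize over $t$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]
Since $p>2$ and $s\le1$, Young's inequality gives
\[
C_0kX^\gamma s^{p/2-\gamma}\le\frac X4+C_1k^{1/(1-\gamma)}s.
\]
Recall that $b=1$ or $b=k$. So we can choose $k_0$ small and $k_1>k_0$ large such that
\[
C_1k^{1/(1-\gamma)}\le\frac{r_2}2bA\ \text{ for }k=k_0,\qquad c_1k^{1/(1-\gamma)}\ge bA+1\ \text{ for }k=k_1.
\]
With $\theta=\min\{\gamma/2,\,p/2-1\}>0$ we also have
\[
X^\gamma s^{p/2-\gamma}\le X^\theta X^{\gamma-\theta}s^{1-\gamma+\theta}\le X^\theta(X+s).
\]
Hence there is $X_0>0$ such that \eqref{lower} implies
\begin{equation}\label{barrier}
F+bA\ge\frac X4-o(1)
\end{equation}
whenever $X\le X_0$ and $k\in[k_0,k_1]$. For $k=k_0$, \eqref{barrier} holds without any restriction on $X$.

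Let $\ell$ be small. Lemma~\ref{lem:lower} applies to the absolute value of any minimizer, which has the same $F$ and $X$. Comparing \eqref{barrier} with Lemma~\ref{lem:upper} we conclude:
\begin{itemize}
\item for $k=k_0$ every minimizer has $X<X_0$;
\item for $k=k_1$ every minimizer has $X>X_0$;
\item for no $k\in[k_0,k_1]$ is there a minimizer with $X=X_0$.
\end{itemize}
In Case I we fix $\ell$ and let $k$ run through $[k_0,k_1]$. In Case II we fix a large $\beta$ and let $\ell=(k/\beta)^{1/\rho}$, in accordance with \eqref{betaell}. Either way the parameters depend continuously on $k$.

Let $K_-$ and $K_+$ be the sets of $k$ for which there is a minimizer with $X\le X_0$ and with $X\ge X_0$, respectively. They are nonempty, and they cover $[k_0,k_1]$ by Lemma~\ref{lem:GJ}. They are also closed. Indeed, if $k_n\to k$, the corresponding minimizers form a minimizing sequence for $k$ once their second components are renormalized, and Lemma~\ref{lem:GJ} applies again. Thus there is $k\in K_-\cap K_+$, and for this $k$ there are minimizers with $X<X_0$ and with $X>X_0$.

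Schwarz symmetrization maps a minimizer to a minimizer. It cannot increase any term of $J$, so it changes none of them, and it preserves $X$. The symmetrized minimizers are positive by the maximum principle.
\end{proof}

\section{Proof of Theorem \ref{th:3}}\label{sec:sup}

For $u=(u_1,u_2)\in\cS$ let
\[
T=|\nabla u_1|_2^2+|\nabla u_2|_2^2,\qquad P_0=\beta\int|u_1|^{r_1}|u_2|^{r_2},\qquad P_i=\frac{\mu_i}{p_i}|u_i|_{p_i}^{p_i}.
\]
Then
\[
J(t*u)=\frac{t^2}2T-t^{2\gamma_d}P_0-t^{2\gamma_{p_1}}P_1-t^{2\gamma_{p_2}}P_2.
\]
All three exponents $\gamma$ exceed $1$, so this function has a unique critical point $t_u$, which is a nondegenerate maximum. Following \cite{Je,BS} we work with $\Phi(u)=J(t_u*u)$. It is a smooth function of $(T,P_0,P_1,P_2)$. Hence it is of class $C^1$, with $\Phi'(u)[\phi]=J'(t_u*u)[t_u*\phi]$. On $\cP=\{u\in\cS:t_u=1\}$ we have
\begin{equation}\label{poho}
T=2\gamma_dP_0+2\gamma_{p_1}P_1+2\gamma_{p_2}P_2,\qquad \Phi=J\ge c_0T,
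\end{equation}
with $c_0>0$ depending only on the exponents. By \eqref{GN}, $T$ is bounded away from $0$ on $\cP$. All solutions lie on $\cP$ by the Pohozaev identity, and symmetrization does not increase $\Phi$. So a solution at the level $\inf_{\cS_{rad}}\Phi$ is a ground state.

\begin{lem}\label{lem:PS}
Let $v^n\in\cP$ be radial and nonnegative with $\Phi(v^n)\to c$. Suppose there are $u^n\in\cS_{rad}$ with $\|u^n-v^n\|\to0$ and $(\Phi|_{\cS_{rad}})'(u^n)\to0$. Then, along a subsequence, one of the following holds:
\begin{itemize}
\item[(i)] $v^n$ converges to a positive solution of \eqref{sys}, \eqref{mass};
\item[(ii)] $c=m_1$ and $P_0(v^n)\to0$;
\item[(iii)] $c=m_2$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{poho} $v^n$ is bounded, and therefore $t_{u^n}\to1$. So $w^n=t_{u^n}*u^n\in\cP$ satisfies the hypotheses of Lemma~\ref{lem:BJ}. Let $w$ be its weak limit. The radial embeddings are compact, so $P_j(w^n)\to P_j(w)$, and $w\ne0$ by \eqref{poho}. If both components of $w$ are nonzero we get (i). If $w_2=0$, then $w_1^n\to U$ strongly, \eqref{poho} forces $|\nabla w_2^n|_2\to0$, and we get (ii). In the same way $w_1=0$ gives (iii).
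\end{proof}

Let $K$ be the best constant in the inequality
\begin{equation}\label{K}
\int|\phi|^{r_1}|\psi|^{r_2}\le K\big(|\nabla\phi|_2^2+|\nabla\psi|_2^2\big)^{\gamma_d}|\psi|_2^{d-2\gamma_d},
\end{equation}
which follows from Lemma~\ref{lem:mixed}. Let $K_1$ be the best constant in $\frac{\mu_1}{p_1}|\phi|_{p_1}^{p_1}\le K_1|\nabla\phi|_2^{2\gamma_{p_1}}$ for $|\phi|_2^2\le a_1$. Put
\[
h_1(x)=\frac x2-K_1x^{\gamma_{p_1}},\qquad h_0(y)=\frac y2-Kby^{\gamma_d}.
\]
The function $h_1$ increases on $[0,x_1]$, where $x_1=|\nabla U|_2^2$, up to its maximum $m_1$. The function $h_0$ increases on an interval $[0,y_b]$ up to its maximum $c_b$, and $c_b$ is a constant multiple of $b^{-1/(\gamma_d-1)}$. For $u\in\cS$ define $x>0$, $y\ge0$ and $\vartheta$ by
\[
P_1=K_1x^{\gamma_{p_1}},\qquad P_0=Kby^{\gamma_d},\qquad \vartheta(u)=\frac{y/y_b}{x/x_1}.
\]
Under $u\mapsto t*u$ both $x$ and $y$ are multiplied by $t^2$, so $\vartheta$ is invariant.

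From now on $b\in[b_0,b_1]$, and $o(1)$ refers to $\beta\to\infty$, uniformly in $b$. Then $a_2\to0$ like a negative power of $\beta$, and $\beta a_2^{r_2/2}=ba_2^{\sigma/2}$.

\begin{lem}\label{lem:wells}
Let $M>0$. For all $u\in\cS$ with $\Phi(u)\le M$,
\[
\Phi(u)\ge\begin{cases}m_1+h_0(\vartheta y_b)-o(1)&\text{if }\vartheta(u)\le1,\\ c_b+h_1(x_1/\vartheta)-o(1)&\text{if }\vartheta(u)\ge1.\end{cases}
\]
\end{lem}

\begin{proof}
We may assume $u\ge0$. Suppose first only that $T(u)$ is bounded. Put $H=\log\beta$, $u_\flat=\min\{u_1,H\}$ and $u_\sharp=u_1-u_\flat$. Since $|u_1|_{p_1}^{p_1}\le|u_\flat|_{p_1}^{p_1}+H^{p_1-2^*}|u_1|_{2^*}^{2^*}$, we have $x\le|\nabla u_\flat|_2^2+o(1)$. With $q\in(2,\infty]$ from \eqref{q},
\[
\beta\int u_\flat^{r_1}u_2^{r_2}\le\beta a_2^{r_2/2}|u_\flat|_q^{r_1}\le Ca_2^{\sigma/2}H^{r_1}=o(1).
\]
So Minkowski's inequality and \eqref{K} give $y\le|\nabla u_\sharp|_2^2+|\nabla u_2|_2^2+o(1)$. Thus $x+y\le T+o(1)$. Since $P_2=o(1)$ by \eqref{GN}, we obtain
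\begin{equation}\label{split}
J(u)\ge h_1(x)+h_0(y)-o(1).
\end{equation}

Now let $u\in\cP$ and $\Phi(u)\le M$. By \eqref{poho}, \eqref{GN} and \eqref{K}, $T$ is bounded above and away from $0$, uniformly in $\beta$. By \eqref{poho} the same is true of $x+y$. Therefore $t^2=\min\{x_1/x,\,y_b/y\}$ is bounded. Apply \eqref{split} to $t*u$ and use $\Phi(u)\ge J(t*u)$.
\end{proof}

\begin{lem}\label{lem:path}
Let $\eps>0$. For large $\beta$ there is a path $g:[0,1]\to\cS_{rad}$ of nonnegative pairs with
\[
\vartheta(g(0))<1<\vartheta(g(1)),\qquad \Phi(g(0))<m_1,\qquad \Phi(g(1))\le c_b+\eps,
\]
along which $\Phi$ is bounded independently of $\beta$.
\end{lem}

\begin{proof}
Let $g(0)=(U,\sqrt{a_2/a_1}\,U)$. Then $\vartheta(g(0))=o(1)$. Since $a_2^{r_2/2}\ge a_2$,
\[
J(t*g(0))\le I_1(t*U)+a_2t^2\big(C-c\beta t^{2\gamma_d-2}\big).
\]
For $t\ge\frac12$ the bracket is negative. For $t\le\frac12$ the right side is at most $I_1(\frac12*U)+o(1)$. Hence $\Phi(g(0))<m_1$.

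Next take a nonnegative radial pair $(\phi,\psi)$ with $|\psi|_2=1$ which is almost optimal in \eqref{K}. Let $\phi_a=a_2^{-(N-2)/4}\phi(\cdot/\sqrt{a_2})$, and define $\psi_a$ likewise. This scaling preserves the gradient norms. Moreover $\psi_a\in S(a_2)$, $\phi_a\to0$ in $L^2\cap L^{p_1}$, and $\beta\int\phi_a^{r_1}\psi_a^{r_2}=b\int\phi^{r_1}\psi^{r_2}$. For small $\delta>0$ put
\[
g(1)=\big(c_\beta(\delta*U+\phi_a),\,\psi_a\big),
\]
where $c_\beta\to1$ normalizes the mass. Then $T\le|\nabla\phi|_2^2+|\nabla\psi|_2^2+C\delta+o(1)$ and $P_0\ge b\int\phi^{r_1}\psi^{r_2}-o(1)$. So $\Phi(g(1))\le\max_t\big(\frac{t^2}2T-t^{2\gamma_d}P_0\big)\le c_b+\eps$ for a suitable choice of $(\phi,\psi)$ and $\delta$. Also $x\to\delta^2x_1$, while $y$ is bounded below independently of $\delta$. Thus $\vartheta(g(1))>1$ if $\delta$ is small.

Join $g(0)$ and $g(1)$ by a segment and normalize both components. As the endpoints are nonnegative, the normalizing factors lie in $[1,\sqrt2]$. Along this path $T\le C$ and $P_1\ge c>0$, which bounds $\Phi$.
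\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Let $e_-$ and $e_+$ be the infima of $\Phi$ over the closed sets $\{\vartheta\le1\}$ and $\{\vartheta\ge1\}$ in $\cS_{rad}$. By Lemmas~\ref{lem:wells} and \ref{lem:path},
\begin{equation}\label{levels}
m_1-o(1)\le e_-<m_1,\qquad e_+=c_b+o(1),\qquad \inf_{\vartheta=1}\Phi\ge m_1+c_b-o(1).
\end{equation}
Taking absolute values and projecting onto $\cP$ changes neither $\Phi$ nor $\vartheta$. So there are nonnegative minimizing sequences in $\cP$ for $e_\pm$. By \eqref{levels}, the points provided by Ekeland's principle lie off $\{\vartheta=1\}$, so Lemma~\ref{lem:PS} applies. Alternative (iii) is excluded because $m_2\to\infty$. Alternative (ii) is excluded for $e_-$ because $e_-<m_1$, and for $e_+$ because it implies $\vartheta(v^n)\to0$. Thus $e_\pm$ are attained by positive solutions $u^\pm$. By Lemma~\ref{lem:wells}, $\vartheta(u^-)\to0$ and $\vartheta(u^+)\to\infty$ as $\beta\to\infty$.

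b) Project the path of Lemma~\ref{lem:path}, with $\eps=m_1/2$, onto $\cP$. Let $c$ be the mountain pass value of $\Phi$ on $\cS_{rad}$ between its endpoints. Every admissible path meets $\{\vartheta=1\}$, so $m_1+c_b-o(1)\le c\le C$. In particular $c$ exceeds the values at the endpoints, and $m_1<c<m_2$. We can take a minimizing sequence of paths which are nonnegative and lie in $\cP$. By \cite[Theorem 3.2]{Gh} there is a Palais--Smale sequence of $\Phi$ at the level $c$ whose distance to these paths tends to $0$. Lemma~\ref{lem:PS} yields a positive solution at the level $c>e_\pm$.

a) Define $b_*$ by $c_{b_*}=m_1$, and take $b_0<b_*<b_1$. Fix a large $\beta$ and let $a_2$ vary so that $b$ runs through $[b_0,b_1]$. The minimizers $u^\pm$ stay in a bounded subset of $\cP$ and away from $\{\vartheta=1\}$. After rescaling their second components they are admissible test functions for nearby values of $a_2$. So $e_\pm$ depend continuously on $a_2$. By \eqref{levels}, $e_+-e_-=c_b-m_1+o(1)$, and this vanishes for some $b=b_*+o(1)$. For that value both $u^-$ and $u^+$ are ground states.
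\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
Here $b=\beta\sqrt{a_2}$, $m_1=c\mu_1^{-2}a_1^{-1}$ and $c_b=c'b^{-2}$ with absolute constants $c,c'$. The scaling $u\mapsto hu(h\,\cdot)$ shows that only the ratio $a_2/a_1$ matters.
\end{proof}

\section{Proof of Theorem \ref{th:4}}\label{sec:many}

We write $p=p_1$ and $r=|x|$. Given $h,\ell>0$, define $\lambda_1,h_2,\lambda_2$ by
\begin{equation}\label{scal}
\lambda_1=\ell^{-2},\qquad r_1\beta h^{r_1-2}h_2^{r_2}=\lambda_1,\qquad r_2\beta h^{r_1}h_2^{r_2-2}=\lambda_2.
\end{equation}
For positive functions, the substitution $u_1=hu(\cdot/\ell)$, $u_2=h_2v(\cdot/\ell)$ turns \eqref{sys} into
\begin{equation}\label{red}
-\Delta u+u=\nu u^{p-1}+u^{r_1-1}v^{r_2},\qquad -\delta^2\Delta v+v=u^{r_1}v^{r_2-1}+\eps v^{p_2-1},
\end{equation}
where
\[
\nu=\mu_1h^{p-2}\ell^2,\qquad \delta^2=\frac{r_1h_2^2}{r_2h^2},\qquad \eps=\mu_2h_2^{p_2-2}\ell^2\delta^2.
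\]
If $h,\ell$ stay in a compact subset of $(0,\infty)$ and $\beta\to\infty$, then $\delta,\eps\to0$. In the formal limit $v=u^{q/2}$ and
\begin{equation}\label{lim}
-\Delta u+u=f_\nu(u):=\nu u_+^{p-1}+u_+^{q-1},\qquad p<2^*<q.
\end{equation}

We begin with the radial solutions of \eqref{lim}. Put
\[
m=\frac2{q-2},\quad \kappa=\frac{N-2}2-m>0,\quad L^{q-2}=m(N-2-m),\quad \tau=2-m(p-2)\in(0,2).
\]
The Emden--Fowler transformation $u=r^{-m}z(t)$, $t=\log r$, gives
\begin{equation}\label{EF}
z''+2\kappa z'-L^{q-2}z+z_+^{q-1}+\nu e^{\tau t}z_+^{p-1}-\lambda e^{2t}z=0,\qquad\lambda=1.
\end{equation}
The autonomous part, linearized at $z=L$, has the characteristic roots $-\kappa\pm i\omega$, where $\omega^2=N-2+2\kappa-\kappa^2$. This number is positive because $\kappa<\frac{N-2}2\le1+\sqrt{N-1}$ for $N\le10$.

Write \eqref{EF} as an integral equation with the kernel $e^{-\kappa(t-t')}\omega^{-1}\sin\omega(t-t')$, $t'<t$. The contraction principle in the norm $\sup_{t\le-T}e^{-\tau t}|z-L|$, with $T$ large, gives for all $\nu,\lambda\ge0$ a unique solution with $z-L=O(e^{\tau t})$ as $t\to-\infty$. It is of class $C^1$ in $(\nu,\lambda)$, and $z'$, $\partial_\nu z$, $\partial_\nu z'$ are $O(e^{\tau t})$ as well. For $\lambda=1$ we call it $z^*_\nu$, and we denote the corresponding singular solution of \eqref{lim} by $u^*_\nu$.

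\begin{lem}\label{lem:sing}
There is $\nu_*>0$ such that $u_*:=u^*_{\nu_*}$ is positive on $(0,\infty)$ and decays exponentially. With $\theta_s=\frac Ns-\frac{N-2}2$, $M_*=\int u_*^2$ and $P_*=\int u_*^q$ we have
\begin{equation}\label{poho2}
M_*=\theta_p\nu_*\int u_*^p+\theta_qP_*.
\end{equation}
\end{lem}

\begin{proof}
Near $r=0$ the function $u=u^*_\nu$ is positive and decreasing. Let $\mathcal N$ be the set of $\nu\ge0$ for which $u$ vanishes before $u'$ does. Let $\mathcal M$ be the set of $\nu\ge0$ for which $u'$ vanishes before $u$ does. Since $u$ is not constant, the first zero is simple in either case, so these disjoint sets are open in $[0,\infty)$. If $\nu$ lies in neither, then $u$ decreases to a zero $\bar u\ge0$ of $f_\nu(s)-s$. If $\bar u>0$, then $f_\nu'(\bar u)>1$, and $u-\bar u$ would oscillate. So $u$ tends to $0$, and hence decays exponentially. It remains to show that both sets are nonempty.

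The Pohozaev function
\[
\Pi(r)=r^N\Big(\frac{u'^2-u^2}2+\frac{\nu u^p}p+\frac{u^q}q\Big)+\frac{N-2}2r^{N-1}uu'
\]
is $O(r^{2\kappa})$ at $0$, and $\Pi'=r^{N-1}(\theta_p\nu u^p+\theta_qu^q-u^2)$ as long as $u>0$. This gives \eqref{poho2} for a decaying solution. For $\nu=0$, $\Pi$ is negative and decreasing because $\theta_q<0$. Then $u$ can neither vanish nor decay exponentially, so $0\in\mathcal M$.

A shift in $t$ transforms the parameters $(\nu,1)$ in \eqref{EF} into $(1,\nu^{-2/\tau})$. For the parameters $(1,0)$ the singular solution is decreasing and satisfies $-\Delta u\ge u^{p-1}$ while it is positive. Since $p-1\le\frac N{N-2}$, this inequality has no positive solution in an exterior domain \cite{AS}. So that solution has a simple zero, and $\nu\in\mathcal N$ for large $\nu$ by continuity.
\end{proof}

Let $\Lambda=-\kappa+i\omega$. For a real solution $w$ of
\begin{equation}\label{lin}
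w''+2\kappa w'+(\kappa^2+\omega^2)w=E(t)w
\end{equation}
we define the \emph{amplitude} $\zeta(t)\in\C$ by $(w,w')=\operatorname{Re}\big(\zeta e^{\Lambda t}(1,\Lambda)\big)$. Then $|w|+|w'|$ is comparable to $|\zeta|e^{-\kappa t}$, and
\begin{equation}\label{amp}
|\zeta'|\le C|E|\,|\zeta|.
\end{equation}
Let $\cL=-\Delta+1-f'_{\nu_*}(u_*)$. In Emden--Fowler variables, $\cL\psi=0$ has the form \eqref{lin} with $E=O(e^{\tau t})$. So its radial solutions correspond bijectively to the limits $\zeta\in\C$ of their amplitudes at $-\infty$. We denote them by $\psi_\zeta$. We also put $\varphi=\partial_\nu u^*_\nu|_{\nu=\nu_*}$, which solves $\cL\varphi=u_*^{p-1}$. Finally, let $u_{s,\nu}$ be the regular radial solution of \eqref{lim} with $u_{s,\nu}(0)=e^{ms}$.

\begin{lem}\label{lem:spiral}
There is $c\in\C\setminus\{0\}$ with the following property. Let $R>0$ and $\nu=\nu_*+\xi e^{-\kappa s}$ with $\xi$ bounded. Then, as $s\to\infty$, uniformly in $\xi$,
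\[
e^{\kappa s}(u_{s,\nu}-u_*)-\xi\varphi-\psi_{ce^{i\omega s}}\to0\quad\text{in }C^1_{loc}(0,R].
\]
Moreover $0<u_{s,\nu}\le Cr^{-m}$ and $e^{\kappa s}|u_{s,\nu}-u_*|\le Cr^{-m-\kappa}$ on $(0,R]$.
\end{lem}

\begin{proof}
Let $Z$ be the transform of the radial solution of $-\Delta u=u^{q-1}$ with $u(0)=1$. It is positive and bounded, and $(Z,Z')\to(L,0)$ as $t\to\infty$; see \cite{JL}. The convergence is exponential because $L$ is a stable focus. So $Z-L$ solves \eqref{lin} with $E$ integrable near $+\infty$. By \eqref{amp} its amplitude has a limit $c\ne0$.

Let $z$ be the transform of $u_{s,\nu}$ and let $w=z-z^*_\nu$. By rescaling and continuous dependence, $z(\cdot-s)\to Z$ in $C^1(-\infty,T]$ for each $T$. For $t\le-T$ with $T$ large, and as long as $|w|\le L/4$, the function $w$ solves \eqref{lin} with $|E|\le C(|w|+e^{\tau t})$.

Given $\eps'\in(0,|c|/4)$, choose $T$ large and then $s$ large. Then the amplitude of $w$ satisfies $|e^{-\Lambda s}\zeta(T-s)-c|\le\eps'$. As long as $|\zeta|\le2|c|e^{-\kappa s}$ on a subinterval of $[T-s,-T]$, the integral of $|E|$ over it is at most $C(e^{-\kappa T}+e^{-\tau T})$. So \eqref{amp} and a continuity argument give
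\begin{equation}\label{const}
|e^{-\Lambda s}\zeta(t)-c|\le2\eps'\qquad\text{for all }t\in[T-s,-T].
\end{equation}
On $[-T,\log R]$, $w$ solves a linear equation whose coefficients converge to those of the equation linearized at $z^*_{\nu_*}$. Thus $|w|\le Ce^{-\kappa(s+t)}$ on $[T-s,\log R]$. For $t\le T-s$ this bound holds because $w$ is bounded.

Along any sequence with $e^{i\omega s}\to\varsigma$, a subsequence of $e^{\kappa s}w$ converges in $C^1_{loc}$ to a solution of the linearized equation. Since $\eps'$ in \eqref{const} is arbitrary, the limiting amplitude of that solution is $c\varsigma$. The lemma follows on adding $e^{\kappa s}(u^*_\nu-u_*)=\xi\varphi+o(1)$, which is $O(r^{-m+\tau})$.
\end{proof}

Fix $R$ such that $f'_{\nu_*}(u_*)\le\frac12$ for $r\ge R$. We consider the forced equation
\begin{equation}\label{forced}
-\Delta u+u=f_\nu(u)+g,\qquad g\in L^2_{rad}.
\end{equation}
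Let $(u(R),\nu,g)$ be prescribed near $(u_*(R),\nu_*,0)$. By the implicit function theorem, \eqref{forced} then has a unique solution near $u_*$ in $H^2_{rad}(\{r>R\})$, and it depends on these data in a $C^1$ way. For bounded $g$, let $u[s,\nu,g]$ be the solution of \eqref{forced} on $[0,R]$ with $u(0)=e^{ms}$, $u'(0)=0$, extended continuously by this exterior solution. It is well defined for $s$ large, $\nu$ near $\nu_*$ and $g$ small. For $u=u[s,\nu,g]$ we set
\[
D=u'(R+)-u'(R-),\qquad M=\int u^2,\qquad P=\int u_+^q.
\]

For $(\xi,\zeta)\in\R\times\C$ let $\psi$ be equal to $\xi\varphi+\psi_\zeta$ on $(0,R]$, extended continuously by the $H^2$-solution of $\cL\psi=\xi u_*^{p-1}$ on $\{r>R\}$. We define real linear forms on $\R\times\C$ by
\[
\dot\nu=\xi,\qquad \dot D=\psi'(R+)-\psi'(R-),\qquad \dot M=2\int u_*\psi,\qquad \dot P=q\int u_*^{q-1}\psi.
\]
For $g=0$ and $\nu=\nu_*+\xi e^{-\kappa s}$, Lemma~\ref{lem:spiral} yields
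\begin{equation}\label{exp}
e^{\kappa s}(D,\,M-M_*,\,P-P_*)=(\dot D,\dot M,\dot P)(\xi,ce^{i\omega s})+o(1)\qquad\text{as }s\to\infty.
\end{equation}
Near the origin we have used dominated convergence, with the majorant $r^{N-1}r^{-m(q-1)}r^{-m-\kappa}=r^{\kappa-1}$.

We now encode the side conditions. In the situation of Theorem~\ref{th:4}~a) we have $N(p-2)\ne4$. So we can define $h,\ell$ as functions of $(\nu,M)$ by
\begin{equation}\label{hl}
\mu_1h^{p-2}\ell^2=\nu,\qquad h^2\ell^NM=a_1.
\end{equation}
Since $r_2/2=1-r_1/q$, the remaining constraint $h_2^2\ell^N|v|_2^2=a_2$ is equivalent to $B(\nu,M,|v|_2^2)=\bar B$, where $\bar B=\log(r_1\beta a_2^{r_2/2})$ and
\[
B=B_0-\frac{r_1}qB_1,\qquad B_0(\nu,M,P)=\log(h^2\ell^{N-2}P),\qquad B_1(\nu,M,P)=\log(h^q\ell^NP).
\]
In the situation of b) we fix $\ell=\lambda_1^{-1/2}$, define $h$ by $\mu_1h^{p-2}\ell^2=\nu_*$, and put $B=\nu$ and $\bar B=\nu_*$. In both cases let $B_*=B(\nu_*,M_*,P_*)$. A dot over a function of $(\nu,M,P)$ denotes its differential at this point, applied to $(\dot\nu,\dot M,\dot P)$.

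\begin{lem}\label{lem:trans}
In case a) let $r_1$ be different from one number $\bar r(N,p,q)$. Then in both cases the map $\Theta(s,\xi)=(\dot D,\dot B)(\xi,ce^{i\omega s})$ from $\R^2$ to $\R^2$ has a nondegenerate zero.
\end{lem}

\begin{proof}
The form $\dot D(0,\cdot)$ is not zero: choose $\zeta$ with $\psi_\zeta(R)=0$ and $\psi_\zeta'(R)=1$. So there is a vector $e=(1,\zeta_1)$ with $\dot D(e)=0$. If $\dot D(1,0)=0$ we take $e=(1,0)$. We claim that $\dot B(e)\ne0$. In case b) this is obvious.

In case a), let $\psi$ correspond to $e$, so that $\cL\psi=u_*^{p-1}$ on all of $(0,\infty)$. We have
\[
\cL u_*=-(p-2)\nu_*u_*^{p-1}-(q-2)u_*^{q-1},\qquad \cL(ru_*')=2\big(\nu_*u_*^{p-1}+u_*^{q-1}-u_*\big).
\]
We apply Green's formula to $\psi$ and these two functions. The boundary terms at the origin are $O(r^\kappa)$. With $G=\nu_*\int u_*^{p-1}\psi$ we obtain
\[
\int u_*^p=-(p-2)G-\frac{q-2}q\dot P,\qquad -\frac Np\int u_*^p=2G+\frac2q\dot P-\dot M.
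\]
Eliminating $G$ and using \eqref{poho2} gives
\begin{equation}\label{rel}
\frac{M_*-\theta_qP_*}{\nu_*}+\frac{q-p}q\dot P+\frac{p-2}2\dot M=0.
\end{equation}
Suppose that $\dot B_0(e)=\dot B_1(e)=0$, and let $H=\dot h/h$. Subtracting these two equations gives $\dot\ell/\ell=-\frac{q-2}2H$. Then \eqref{hl} and $\dot B_1=0$ yield
\[
\frac1{\nu_*}=-(q-p)H,\qquad \frac{\dot M}{M_*}=\Big(\frac{N(q-2)}2-2\Big)H,\qquad \frac{\dot P}{P_*}=-q\theta_qH.
\]
Inserting this into \eqref{rel} we find $(q-2)(\gamma_p-1)M_*H=0$. This is impossible, because $H\ne0$ and $\gamma_p\ne1$. So $(\dot B_0(e),\dot B_1(e))\ne(0,0)$. This pair depends only on $N,p,q$, and hence $\dot B(e)=0$ for at most one value of $r_1$. The claim is proved.

It follows that $\dot D$ and $\dot B$ are linearly independent and do not both vanish at $(1,0)$. Their common kernel is therefore spanned by a vector $(\xi_0,\zeta_0)$ with $\zeta_0\ne0$, and we may scale it so that $\zeta_0=ce^{i\omega s_0}$. The vectors $(0,i\omega\zeta_0)$, $(1,0)$ and $(\xi_0,\zeta_0)$ form a basis of $\R\times\C$. Hence $\Theta'(s_0,\xi_0)$ is invertible.
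\end{proof}

The last ingredient concerns the second equation in \eqref{red}.

\begin{lem}\label{lem:guest}
Let $u\in H^1_{rad}\cap L^\infty$ with $u_+\ne0$, let $0\le g\in L^2_{rad}$ and $\delta>0$. There is a positive solution $v\in H^1_{rad}$ of
\[
-\delta^2\Delta v+v=u_+^{r_1}v^{r_2-1}+g
\]
which depends continuously on $(u,g,\delta)\in L^q\times L^2\times(0,\infty)$ and satisfies
\begin{equation}\label{TF}
|v-u_+^{q/2}|_2\le C\big(\delta|\nabla u_+^{q/2}|_2+|g|_2\big).
\end{equation}
If $u\le C_1$ and $g\le1$, then $v\le C_2$, where $C_2$ depends only on $C_1$ and the exponents.
\end{lem}

\begin{proof}
Let $v$ minimize
\[
\mathcal E(v)=\int\Big(\frac{\delta^2}2|\nabla v|^2+\frac{v^2}2-\frac1{r_2}u_+^{r_1}v_+^{r_2}-gv\Big)
\]
on $H^1$. The functional is coercive and weakly lower semicontinuous, and its infimum is negative. So minimizers exist, solve the equation and are positive. As in \cite{BO}, $\mathcal E$ is convex as a function of $v^2$, and its integrand is strictly convex where $u>0$. Hence two minimizers agree on $\{u>0\}$, and then everywhere by the equation. Uniqueness implies radial symmetry and continuous dependence.

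Put $v_0=u_+^{q/2}$, so that $u_+^{r_1}=v_0^{2-r_2}$. By homogeneity there is $c>0$ such that, for all numbers $v,v_0\ge0$,
\[
\frac{v^2}2-\frac{v_0^{2-r_2}v^{r_2}}{r_2}-\Big(\frac12-\frac1{r_2}\Big)v_0^2\ge c(v-v_0)^2.
\]
So $\mathcal E(v)\le\mathcal E(v_0)$ gives \eqref{TF}. Finally, choose $C_2$ with $t>C_1^{r_1}t^{r_2-1}+1$ for $t>C_2$, and test the equation with $(v-C_2)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
Let $X_0$ be a nondegenerate zero of $\Theta$ and put $A=\Theta'(X_0)$. Choose $0<\rho<\pi/\omega$ such that $|X-A^{-1}\Theta(X)-X_0|\le\rho/4$ on the disc $\mathcal D=\{|X-X_0|\le\rho\}$. For $X=(s,\xi)\in\mathcal D$ and $j\in\mathbb N$ let
\[
s_j=s+2\pi j/\omega,\qquad \nu=\nu_*+\xi e^{-\kappa s_j}.
\]
By \eqref{exp} there is $j_0$ such that for $j\ge j_0$ the functions $u[s_j,\nu,0]$ satisfy
\begin{equation}\label{newton}
\big|X-A^{-1}e^{\kappa s_j}\big(D,\,B(\nu,M,P)-B_*\big)-X_0\big|\le\rho/2\qquad\text{for all }X\in\mathcal D.
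\end{equation}

Fix $j\in\{j_0,\dots,j_0+n-1\}$. Let $C_1=1+\max_{\mathcal D}|u[s_j,\nu,0]|_\infty$, take $C_2$ from Lemma~\ref{lem:guest}, and put $C_3=C_1^{r_1-1}C_2^{r_2}+C_1^{q-1}$. Consider the closed convex set $\mathcal C\subset\R^2\times L^2_{rad}\times L^2_{rad}$ of all $(X,g_1,g_2)$ with
\[
X\in\mathcal D,\qquad |g_1|\le C_3,\quad |g_1|_2\le\eta_1,\qquad 0\le g_2\le1,\quad |g_2|_2\le\eta_2.
\]
By H\"older's inequality, $r^{1-N}\int_0^rt^{N-1}|g_1|\,dt\le Cr^{1/2}|g_1|_{2N}$. On sets bounded in $L^\infty$, convergence in $L^2$ implies convergence in $L^{2N}$. Hence for small $\eta_1$ the function $u=u[s_j,\nu,g_1]\in H^1\cap L^\infty$ and the number $D$ are well defined and continuous on $\mathcal C$. As $\eta_1\to0$ they tend uniformly to their values for $g_1=0$. In particular we may assume $|u|\le C_1$.

Given $\beta$, define $h,\ell$ as above, and then $h_2,\delta,\eps$ as in \eqref{scal}, \eqref{red}. Let $v$ be given by Lemma~\ref{lem:guest} for $(u,g_2,\delta)$. We map $(X,g_1,g_2)$ to
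\[
\Big(X-A^{-1}e^{\kappa s_j}\big(D,\,B(\nu,M,|v|_2^2)-\bar B\big),\ \ u_+^{r_1-1}v^{r_2}-u_+^{q-1},\ \ \eps v^{p_2-1}\Big).
\]
This map is continuous. It is compact: for fixed $\beta$ the functions $u,v$ are bounded in $H^1_{rad}\cap L^\infty$, so they tend to $0$ uniformly at infinity, and all the powers above have degree greater than $1$.

By \eqref{TF}, both $\big||v|_2^2-P\big|$ and the $L^2$-norm of the second entry are at most $C(\delta+\eta_2)$. The third entry is $O(\eps)$ in $L^2\cap L^\infty$. We choose first $\eta_1$ small, then $\eta_2$ small, and then $\beta$ large and $|\bar B-B_*|$ small. By \eqref{newton} the map then sends $\mathcal C$ into itself, and Schauder's theorem provides a fixed point.

At the fixed point $D=0$, $B=\bar B$, and
\[
-\Delta u+u=\nu u_+^{p-1}+u_+^{r_1-1}v^{r_2}\quad\text{in }\R^N.
\]
Thus $u>0$, and $(u,v)$ solves \eqref{red}. In case a) we obtain a positive solution of \eqref{sys}, \eqref{mass}. In case b) we obtain a positive solution of \eqref{sys} with the frequencies \eqref{scal}, which do not depend on $j$.

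The conditions on $\beta$ and $\bar B$ can be met for the $n$ values of $j$ simultaneously. The resulting solutions are different. Indeed, a positive solution of \eqref{sys} determines $\lambda_1,\lambda_2$. These determine $\ell,h,h_2$ through \eqref{scal}, because $d\ne2$, and hence the value $u(0)=e^{ms_j}$. Since $\rho<\pi/\omega$, this value determines $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scale}]
The substitution $u_i=h\hat u_i(h^{(p_1-2)/2}\,\cdot)$ preserves $\mu_1,\mu_2$ and replaces $\beta$ by $\beta h^{d-p_1}$, which can be made as large as we like. It multiplies both masses, and the energy, by positive constants.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} S.\,N. Armstrong, B. Sirakov, Nonexistence of positive supersolutions of elliptic equations via the maximum principle, Comm. Partial Differential Equations 36 (2011), 2011--2047.
\bibitem{BFP} R. Bam\'on, I. Flores, M. del Pino, Ground states of semilinear elliptic equations: a geometric approach, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 551--581.
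\bibitem{BJ} T. Bartsch, L. Jeanjean, Normalized solutions for nonlinear Schr\"odinger systems, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 225--242; arXiv:1507.04649.
\bibitem{BJS} T. Bartsch, L. Jeanjean, N. Soave, Normalized solutions for a system of coupled cubic Schr\"odinger equations on $\R^3$, J. Math. Pures Appl. 106 (2016), 583--614.
\bibitem{BS} T. Bartsch, N. Soave, A natural constraint approach to normalized solutions of nonlinear Schr\"odinger equations and systems, J. Funct. Anal. 272 (2017), 4998--5037.
\bibitem{BZZ} T. Bartsch, X. Zhong, W. Zou, Normalized solutions for a coupled Schr\"odinger system, Math. Ann. 380 (2021), 1713--1740.
\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.
\bibitem{CL} T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982), 549--561.
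\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei, W. Yang, On Sirakov's equal-frequency uniqueness conjecture, arXiv:2607.28279.
\bibitem{CW} R. Chen, J. Wang, Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system, arXiv:2612.05010.
\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra, Non-uniqueness of positive ground states of non-linear Schr\"odinger equations, Proc. Lond. Math. Soc. 106 (2013), 318--344.
\bibitem{DF} J. Dolbeault, I. Flores, Geometry of phase space and solutions of semilinear elliptic equations in a ball, Trans. Amer. Math. Soc. 359 (2007), 4073--4087.
\bibitem{DSTe} S. Dovetta, E. Serra, L. Tentarelli, Non-uniqueness of normalized NLS ground states on polygons with homogeneous Neumann boundary conditions, arXiv:2503.15142.
\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs, Adv. Math. 374 (2020), 107352.
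\bibitem{EH} D. Emin, T. Holstein, Adiabatic theory of an electron in a deformable continuum, Phys. Rev. Lett. 36 (1976), 323--326.
\bibitem{Gh} N. Ghoussoub, Duality and Perturbation Methods in Critical Point Theory, Cambridge University Press, 1993.
\bibitem{GJ} T. Gou, L. Jeanjean, Existence and orbital stability of standing waves for nonlinear Schr\"odinger systems, Nonlinear Anal. 144 (2016), 10--22.
\bibitem{GJ2} T. Gou, L. Jeanjean, Multiple positive normalized solutions for nonlinear Schr\"odinger systems, Nonlinearity 31 (2018), 2319--2345.
\bibitem{GHSZ} Q. Guo, Q. He, W. Shuai, X. Zhong, Multiple positive solutions with prescribed masses for a coupled Schr\"odinger system: mass mixed and Sobolev critical coupled case, arXiv:2604.24438.
\bibitem{HS} H. Hajaiej, L. Song, Uniqueness of normalized ground states for NLS models, arXiv:2302.09681.
\bibitem{Je} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, Nonlinear Anal. 28 (1997), 1633--1659.
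\bibitem{JZZ} L. Jeanjean, J. Zhang, X. Zhong, Normalized ground states for a coupled Schr\"odinger system: mass super-critical case, arXiv:2311.10994.
\bibitem{JL} D.\,D. Joseph, T.\,S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, Arch. Rational Mech. Anal. 49 (1973), 241--269.
\bibitem{Kw} M.\,K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{MMP} L.\,A. Maia, E. Montefusco, B. Pellacci, Positive solutions for a weakly coupled nonlinear Schr\"odinger system, J. Differential Equations 229 (2006), 743--767.
\bibitem{MS} J. Mederski, A. Szulkin, Multiple normalized solutions to a system of nonlinear Schr\"odinger equations, arXiv:2403.16987.
\bibitem{SZ} L. Song, W. Zou, Uniqueness of positive solutions of double-power nonlinear stationary Schr\"odinger equations: the fixed frequency case and the fixed mass case, arXiv:2609.15882.
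\bibitem{WY} J. Wei, W. Yao, Uniqueness of positive solutions to some coupled nonlinear Schr\"odinger equations, Commun. Pure Appl. Anal. 11 (2012), 1003--1011.
\bibitem{We} M.\,I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.
\end{thebibliography}

\end{document}
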